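\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normi}[1]{\lVert #1\rVert_{\infty\to\infty}}
\newcommand{\normf}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\clip}{clip}
\newcommand{\ma}{\mathbf A}\newcommand{\mb}{\mathbf B}\newcommand{\md}{\mathbf D}
\newcommand{\mg}{\mathbf G}\newcommand{\mh}{\mathbf H}\newcommand{\id}{\mathbf I}
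\newcommand{\ml}{\mathbf L}\newcommand{\mm}{\mathbf M}\newcommand{\mn}{\mathbf N}
\newcommand{\mmp}{\mathbf P}\newcommand{\mr}{\mathbf R}\newcommand{\ms}{\mathbf S}
\newcommand{\mv}{\mathbf V}\newcommand{\mx}{\mathbf X}\newcommand{\my}{\mathbf Y}
\newcommand{\mz}{\mathbf Z}
\newcommand{\va}{\mathbf a}\newcommand{\vc}{\mathbf c}\newcommand{\vg}{\mathbf g}
\newcommand{\vp}{\mathbf p}\newcommand{\vt}{\mathbf t}\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}\newcommand{\vw}{\mathbf w}\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}\newcommand{\vz}{\mathbf z}\newcommand{\zero}{\mathbf 0}
\newcommand{\vtau}{\boldsymbol\tau}

\title{Radial Isotropic Position via Sampling and Clipping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Forster transform} of $n$ points in $\R^d$ is an invertible linear map whose
normalized images are in isotropic position. Jambulapati, Li, and Tian \cite{JLT25} showed
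that an approximate Forster transform can be computed in $nd^{\omega-1}\log(\kappa)$ time up
to a subpolynomial factor, where $\kappa$ measures the aspect ratio of the optimal scaling.
Their proof develops a general method for sparsifying a graph Laplacian from matrix-vector
products, and calls an extension of a flow diffusion solver.

We give a short proof that needs neither tool. Each iteration of our algorithm samples
$O(d\log d)$ of the points, solves two linear systems, and clips a vector to $[-1,1]^n$. The
only outside results in the analysis are the matrix Chernoff bound and fast matrix
multiplication. The subpolynomial factor becomes polylogarithmic, and the dependence on the
smallest target marginal disappears.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

It is easy to rescale the points of a dataset to unit length, and it is easy to change basis
so that their second moment matrix is the identity. Each operation generally spoils the
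other. Radial isotropic position asks for both properties at once.

\begin{definition}[Forster transform]\label{def:forster}
Let $\ma\in\R^{n\times d}$ have rows $\{\va_i^\top\}_{i\in[n]}$, let $\vc\in(0,1]^n$ have
$\norm{\vc}_1=d$, and let $\eps\in(0,1)$. An invertible $\mr\in\R^{d\times d}$ is a
\emph{$(\vc,\eps)$-Forster transform} of $\ma$ if
\[
e^{-\eps}\id\preceq\sum_{i\in[n]}c_i\,
\frac{(\mr\va_i)(\mr\va_i)^\top}{\norm{\mr\va_i}_2^2}\preceq e^{\eps}\id .
\]
\end{definition}

These transforms are used in functional analysis \cite{Bar98}, communication complexity
\cite{For02}, subspace recovery \cite{HM13}, and halfspace learning \cite{DTK23}.

\paragraph{Computing a transform.}
Barthe \cite{Bar98} reduced the search for $\mr$ to minimizing the convex function
\begin{equation}\label{eq:barthe}
f(\vt):=-\ip{\vc}{\vt}+\log\det\mz(\vt),\quad\text{where }
\mz(\vt):=\sum_{i\in[n]}e^{t_i}\va_i\va_i^\top .
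\end{equation}
This function has been minimized by cutting-plane methods \cite{HM13} and by first-order
methods \cite{AKS20}. A separate line of work gives strongly polynomial algorithms, with
larger exponents \cite{DTK23,DR24}.

For well-conditioned inputs, \cite{JLT25} brought the total cost close to the
$O(nd^{\omega-1})$ cost of evaluating $f$ once. They adapt the box-constrained Newton's method
of \cite{CMTV17,ALOW17}, which meets two obstacles. The Hessian of $f$ is a dense $n\times n$
graph Laplacian, too large to write down, and every step must minimize a quadratic over an
$\ell_\infty$ ball. For the first obstacle, \cite{JLT25} recover a sparsifier from
matrix-vector products, using a packing SDP solver, matrix multiplicative weights, geometric
hashing, and a homotopy. For the second, they extend the solver of \cite{CPW21} to two-sided
constraints. We show that each obstacle can be removed in less than a page.

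\subsection{Our results}\label{ssec:results}

We work under the conditioning hypothesis of \cite{JLT25}. Throughout, $\ma$ has rank $d$ (so
that $f$ is finite), and we take $\kappa\ge e$ (so that a runtime proportional to $\log\kappa$
suffices to read the input).

\begin{assumption}\label{assume}
The function $f$ in \eqref{eq:barthe} has a minimizer $\vt^\star$ with
$\norm{\vt^\star}_\infty\le\log\kappa$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $\ma\in\R^{n\times d}$ and $\vc\in(0,1]^n$ with $\norm{\vc}_1=d$ satisfy
Assumption~\ref{assume}, and let $\delta,\eps\in(0,1)$. With probability $\ge1-\delta$,
Algorithm~\ref{alg:main} returns a $(\vc,\eps)$-Forster transform of $\ma$. It runs in time
\[
O\!\left(nd^{\omega-1}\log(\kappa)\,\log^5\!\left(\frac{2n\log\kappa}{\delta\eps}\right)\right).
\]
\end{theorem}

This implies the main theorem of \cite{JLT25} (their Theorem~1), which has the factor
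$\big(\frac{n\log\kappa}{\delta\eps\min_i c_i}\big)^{o(1)}$ in place of our fifth power of a
logarithm. We know of no other proof of their bound. Their results on general implicit
Laplacians and on smoothed inputs (their Theorems~2 and~3) are neither used nor reproved here.

\paragraph{Sampling the Hessian.}
In place of a sparsifier, we use the following weaker object.

\begin{proposition}\label{prop:sample}
Let $m:=\lceil8d\log(4d)\rceil$. Given $\vt\in\R^n$, in $O(nm^{\omega-1})$ time we can sample
the Laplacian $\ml$ of a weighted graph on $[n]$, and a set $J\subseteq[n]$ with $|J|\le m$,
such that:
\begin{enumerate}
\item every edge has an endpoint in $J$, and the total edge weight is at most $d$;
\item $\E[\ml]=2\nabla^2f(\vt)$;
\item $\nabla^2f(\vt)\preceq2\ml$ with probability $\ge\frac34$.
\end{enumerate}
\end{proposition}

\paragraph{Computational model.}
Like \cite{JLT25}, we count operations in the real RAM model. Square roots, $\exp$, and $\log$
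have unit cost. We make no claims about bit complexity.

\subsection{Our techniques}\label{ssec:techniques}

\paragraph{One direction is enough.}
A Newton's method uses its model of the Hessian in two ways. The model must dominate the
Hessian in \emph{every} direction, so that the step is safe. It must be comparably small only
in \emph{one} direction, the one pointing to the minimizer, so that a good step exists. That
direction is fixed before we sample, so Item~2 of Proposition~\ref{prop:sample} and Markov's
inequality take care of it.

To obtain domination, we sample \emph{vertices} by their leverage scores and keep all edges at
the sampled vertices. The Hessian's quadratic form is a least-squares residual, which reduces
Item~3 to the concentration of a $d\times d$ matrix. Since all edges touch $J$, linear systems
in the model can be solved by dense elimination.

\paragraph{Smooth, clip, and smooth again.}
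Let $\mn$ be a Laplacian plus a positive diagonal matrix. By the maximum principle, the
resolvent $\ms=(\id+s\mn)^{-1}$ maps the cube $[-1,1]^n$ into itself. Also,
$\ms\mn\ms\preceq\frac1{4s}\id$. So among steps of the form $\ms\vz$, the quadratic model has
an upper bound that is separable in $\vz$, and clipping minimizes this bound over the cube. A
telescoping sum splits any competing step into pieces of this form, one for each dyadic value
of $s$. Hence a random dyadic $s$ loses only a logarithmic factor.

\subsection{Related work}\label{ssec:related}

\paragraph{Box-constrained Newton's methods.}
The closest work is \cite{JLT25}. We follow its plan of minimizing $f$ by a box-constrained
Newton's method, and its observation that $\nabla^2f$ is a Laplacian. Lemma~\ref{lem:stable}
is its Proposition~1, and our proof is a condensed, variational form of its Schur complement
argument. The Newton framework comes from the matrix scaling algorithms of
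\cite{CMTV17,ALOW17}. From \cite{CMTV17} we also take the use of an exponential penalty to
bound sublevel sets, and the idea that a box solver may lose a logarithmic factor. Their solver
is built from a chain of sparsified Schur complements, and Lemma~\ref{lem:box} is our
substitute for it.

\paragraph{Sampling and multiscale decompositions.}
Leverage score sampling is a standard way to approximate a sum of rank-one matrices, see e.g.\
\cite{SS11,Tro12}. Representing a dense graph through a few landmark vertices is familiar in
spectral embedding, see e.g.\ \cite{SW20}. The telescoping sum in Lemma~\ref{lem:box} is a
Littlewood--Paley decomposition in the spirit of \cite{Ste70}. Related dyadic decompositions of
random walks underlie diffusion wavelets \cite{CM06} and the Laplacian solver of \cite{PS14}.
We have not seen Proposition~\ref{prop:sample} or Lemma~\ref{lem:box} elsewhere.

\section{Preliminaries}\label{sec:prelims}

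Section~\ref{ssec:notation} fixes notation and records the two standard facts we need.
Section~\ref{ssec:barthe} differentiates Barthe's objective.

\subsection{Notation}\label{ssec:notation}

Vectors and matrices are in boldface, and $\preceq$ is the Loewner order. We write
$\mm[\vx]:=\vx^\top\mm\vx$. The norm $\normi{\mm}$ is the $\ell_\infty$ operator norm, i.e.,
the largest absolute row sum, and $\normf{\mm}$ is the Frobenius norm. The map $\clip$ replaces
each coordinate of a vector by the nearest point of $[-1,1]$. The Laplacian of a graph with
weights $w_{ij}\ge0$ is the symmetric matrix $\ml$ with
$\ml[\vx]=\sum_{i<j}w_{ij}(x_i-x_j)^2$.

We let $\omega\in[2,3]$ be any constant such that $q\times q$ matrices can be multiplied in
$O(q^\omega)$ time. Rectangular products are computed in square blocks.

\begin{fact}[Block Cholesky factorization, cf.\ \cite{BH74}]\label{fact:chol}
Given a positive definite $\mz\in\R^{q\times q}$, in $O(q^\omega)$ time we can compute a
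triangular $\mr$ with $\mr\mz\mr^\top=\id$, and hence also $\mz^{-1}=\mr^\top\mr$ and
$\det\mz=(\det\mr)^{-2}$.
\end{fact}

Indeed, one recurses on the leading half-size block and on its Schur complement, and combines
the results with $O(1)$ matrix products.

\begin{fact}[Matrix Chernoff bound; Theorem 1.1, \cite{Tro12}]\label{fact:chernoff}
Let $\my_1,\dots,\my_m$ be independent random symmetric $d\times d$ matrices with
$\zero\preceq\my_k\preceq b\,\id$ and $\sum_k\E[\my_k]=\id$. Then
$\sum_k\my_k\succeq\frac12\id$, except with probability at most
$d\,(2/e)^{1/(2b)}\le d\,e^{-1/(8b)}$.
\end{fact}

\subsection{Barthe's objective}\label{ssec:barthe}

For $\vt\in\R^n$, let $\mr=\mr(\vt)$ be the matrix given by Fact~\ref{fact:chol} for
$\mz=\mz(\vt)$. Define
\begin{equation}\label{eq:notation}
\vv_i:=e^{t_i/2}\,\mr\va_i,\qquad
\mv:=(\vv_1,\dots,\vv_n)^\top\in\R^{n\times d},\qquad
\mmp:=\mv\mv^\top,\qquad \tau_i:=\norm{\vv_i}_2^2 .
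\end{equation}
Then $\mv^\top\mv=\id$, so $\mmp$ is the orthogonal projection onto the column span of $\mv$.
The \emph{leverage scores} $\tau_i$ satisfy $\tau_i=P_{ii}=\sum_jP_{ij}^2\le1$ and
$\sum_i\tau_i=d$. We can compute $\mz$, $\mr$, $\mv$, $\vtau$, and $f(\vt)$ in
$O(nd^{\omega-1})$ time. We never form $\mmp$.

\begin{lemma}\label{lem:derivs}
We have $\nabla f(\vt)=\vtau-\vc$. For all $\vx\in\R^n$, writing $\mx:=\diag(\vx)$,
\begin{equation}\label{eq:hessian}
\nabla^2f(\vt)[\vx]=\frac12\sum_{i,j\in[n]}P_{ij}^2\,(x_i-x_j)^2=\normf{(\id-\mmp)\mx\mv}^2 .
\end{equation}
In particular, $\zero\preceq\nabla^2f(\vt)\preceq\id$.
\end{lemma}

\begin{proof}
Let primes denote derivatives at $\vt$ in the direction $\vx$. Then
$\mr\mz'\mr^\top=\mv^\top\mx\mv$ and $\mr\mz''\mr^\top=\mv^\top\mx^2\mv$. By Jacobi's formula,
$(\log\det\mz)'=\Tr(\mz^{-1}\mz')=\ip{\vtau}{\vx}$, and
\[
(\log\det\mz)''=\Tr(\mz^{-1}\mz'')-\Tr\big((\mz^{-1}\mz')^2\big)
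=\Tr(\mv^\top\mx^2\mv)-\Tr(\mv^\top\mx\mmp\mx\mv).
\]
This equals $\normf{(\id-\mmp)\mx\mv}^2$. It also equals
$\sum_i\tau_ix_i^2-\sum_{i,j}P_{ij}^2x_ix_j$, which is the middle expression in
\eqref{eq:hessian} because $\tau_i=\sum_jP_{ij}^2$. Finally,
$\normf{(\id-\mmp)\mx\mv}^2\le\normf{\mx\mv}^2=\sum_i\tau_ix_i^2\le\norm{\vx}_2^2$.
\end{proof}

Under Assumption~\ref{assume}, the leverage scores at $\vt^\star$ equal $\vc$. So no $\va_i$
vanishes, and all $\tau_i$ are positive at every $\vt$.

\section{Minimizing Barthe's Objective via Clipped Newton Steps}\label{sec:newton}

We prove Hessian stability in Section~\ref{ssec:stable} and a termination criterion in
Section~\ref{ssec:terminate}. Section~\ref{ssec:box} analyzes the clipped step.
Section~\ref{ssec:main} combines these with Proposition~\ref{prop:sample}, whose proof is in
Section~\ref{sec:sample}. Throughout, Assumption~\ref{assume} holds and
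$f^\star:=f(\vt^\star)$.

\subsection{Hessian stability}\label{ssec:stable}

\begin{lemma}\label{lem:stable}
If $\norm{\vt'-\vt}_\infty\le\rho$, then $\nabla^2f(\vt')\preceq e^{2\rho}\,\nabla^2f(\vt)$.
\end{lemma}

\begin{proof}
The last expression in \eqref{eq:hessian} is the least-squares residual
$\min_{\mm}\normf{\mx\mv-\mv\mm^\top}^2=\min_{\mm}\sum_i\norm{x_i\vv_i-\mm\vv_i}_2^2$, over
$\mm\in\R^{d\times d}$. Substituting $\mm=\mr\mb\mr^{-1}$ gives
\[
\nabla^2f(\vt)[\vx]=\min_{\mb\in\R^{d\times d}}\ \sum_{i\in[n]}e^{t_i}\cdot
\mz(\vt)^{-1}[x_i\va_i-\mb\va_i].
\]
Now $e^{t_i'}\le e^\rho e^{t_i}$. Also $\mz(\vt')\succeq e^{-\rho}\mz(\vt)$, so
$\mz(\vt')^{-1}\preceq e^\rho\mz(\vt)^{-1}$. Thus for each fixed $\mb$, passing from $\vt$ to
$\vt'$ multiplies the sum by at most $e^{2\rho}$.
\end{proof}

\subsection{Termination}\label{ssec:terminate}

\begin{lemma}\label{lem:terminate}
If $f(\vt)-f^\star\le\frac{\eps^2}{8n}$, then $\norm{\nabla f(\vt)}_1\le\frac\eps2$. The latter
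bound implies that $\mr(\vt)$ is a $(\vc,\eps)$-Forster transform of $\ma$.
\end{lemma}

\begin{proof}
Since $\nabla^2f\preceq\id$, we have
$f^\star\le f(\vt-\nabla f(\vt))\le f(\vt)-\frac12\norm{\nabla f(\vt)}_2^2$. Hence
$\norm{\nabla f(\vt)}_1\le\sqrt n\,\norm{\nabla f(\vt)}_2\le\frac\eps2$. Next, using
$\sum_i\vv_i\vv_i^\top=\id$,
\[
\sum_{i\in[n]}c_i\,\frac{(\mr\va_i)(\mr\va_i)^\top}{\norm{\mr\va_i}_2^2}-\id
=\sum_{i\in[n]}(c_i-\tau_i)\,\frac{\vv_i\vv_i^\top}{\norm{\vv_i}_2^2}.
\]
The right side has spectral norm at most $\norm{\vc-\vtau}_1\le\frac\eps2$, and
$[1-\frac\eps2,1+\frac\eps2]\subseteq[e^{-\eps},e^\eps]$.
\end{proof}

\subsection{Box-constrained steps from resolvents}\label{ssec:box}

\begin{lemma}\label{lem:box}
Let $\mn\in\R^{n\times n}$ be symmetric, with nonpositive off-diagonal entries, all row sums
at least $\gamma>0$, and $\normi{\mn}\le\Gamma$. Let $\vg\in\R^n$ and
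$K:=\lceil\log_2\frac{16\Gamma}\gamma\rceil$. For $0\le k\le K$, define
\[
s_k:=\frac{2^k}{4\Gamma},\qquad\ms_k:=(\id+s_k\mn)^{-1},\qquad
\vx_k:=-\ms_k\clip(s_k\ms_k\vg).
\]
Then $\norm{\vx_k}_\infty\le1$ for all $k$, and for every $\vw$ with
$\norm{\vw}_\infty\le\frac14$,
\[
\sum_{k\in[K]}\big(\ip{\vg}{\vx_k}+2\mn[\vx_k]\big)\le\ip{\vg}{\vw}+\mn[\vw].
\]
\end{lemma}

\begin{proof}
The matrix $\mn$ is positive definite by diagonal dominance. All matrices in this proof are
functions of $\mn$, so they commute.

\textit{Maximum principle.} If $y_i=\norm{\vy}_\infty$, then
$(\mn\vy)_i\ge y_i\sum_jN_{ij}\ge\gamma y_i$. Applying this to $\vy$ or $-\vy$ shows
$\norm{(\id+s_k\mn)\vy}_\infty\ge(1+s_k\gamma)\norm{\vy}_\infty$ for all $\vy$. That is,
\begin{equation}\label{eq:maxprinciple}
\normi{\ms_k}\le\frac1{1+s_k\gamma}\le1 .
\end{equation}
In particular, $\norm{\vx_k}_\infty\le1$.

\textit{One scale.} Since $\frac{\lambda}{(1+s\lambda)^2}\le\frac1{4s}$ for all $\lambda,s>0$,
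we have $2\ms_k\mn\ms_k\preceq\frac1{2s_k}\id$. So every $\vz$ satisfies
\[
\ip{\vg}{\ms_k\vz}+2\mn[\ms_k\vz]\le\ip{\ms_k\vg}{\vz}+\frac{\norm{\vz}_2^2}{2s_k}.
\]
The right side is separable, and its minimizer over $[-1,1]^n$ is $-\clip(s_k\ms_k\vg)$.
Therefore
\begin{equation}\label{eq:onescale}
\ip{\vg}{\vx_k}+2\mn[\vx_k]\le\ip{\vg}{\ms_k\vz}+\frac{\norm{\vz}_2^2}{2s_k}
\quad\text{for all }\vz\in[-1,1]^n .
\end{equation}

\textit{Splitting $\vw$ across scales.} Let $\mm:=\ms_0-\ms_K$. By \eqref{eq:maxprinciple},
both $\id-\ms_0=s_0\mn\ms_0$ and $\ms_K$ have $\ell_\infty$ operator norm at most $\frac14$.
Hence $\normi{\id-\mm}\le\frac12$, which gives $\normi{\mm^{-1}}\le2$ and
$\mm\succeq\frac12\id$. Define
\[
\vy:=\mm^{-1}\vw,\qquad\vz_k:=(\id-\ms_{k-1})\vy\quad\text{for }k\in[K].
\]
Then $\norm{\vy}_\infty\le\frac12$, so $\vz_k\in[-1,1]^n$. Because $s_k=2s_{k-1}$, we have
\[
\id-\ms_{k-1}=s_{k-1}\mn\ms_{k-1},\qquad
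\ms_k(\id-\ms_{k-1})=\ms_{k-1}-\ms_k,\qquad\ms_{k-1}\preceq2\ms_k .
\]
The second relation telescopes to $\sum_k\ms_k\vz_k=\mm\vy=\vw$. The three together give
\[
\frac{\norm{\vz_k}_2^2}{2s_k}=\frac14\,\vy^\top\mn\ms_{k-1}(\id-\ms_{k-1})\vy
\le\frac12\,\vy^\top\mn(\ms_{k-1}-\ms_k)\vy .
\]
These bounds telescope to
$\frac12\vy^\top\mn\mm\vy=\frac12\vw^\top\mn\mm^{-1}\vw\le\mn[\vw]$. Summing
\eqref{eq:onescale} over $k\in[K]$ with $\vz=\vz_k$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:main}

To keep the iterates bounded, we add a small penalty to $f$. Let $r:=\log\kappa\ge1$ and
\[
\eta:=\frac{\eps^2}{24n},\qquad\gamma:=\frac{\eta}{nr^2},\qquad
F(\vt):=f(\vt)+\frac\eta n\sum_{i\in[n]}\cosh\frac{t_i}r .
\]
Then $\nabla^2F(\vt)=\nabla^2f(\vt)+\md(\vt)$, where $\md(\vt)$ is diagonal with entries
$\gamma\cosh\frac{t_i}r$. The function $F$ is convex and coercive. Let $\vt^\circ$ minimize it,
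and write $\Delta(\vt):=F(\vt)-F(\vt^\circ)$. We also set
\[
K:=\Big\lceil\log_2\frac{80n}\gamma\Big\rceil,\qquad
\Lambda:=2r\log\frac{2n}\gamma,\qquad
T:=\Big\lceil128K\Lambda\log\frac1{\gamma\delta}\Big\rceil .
\]

\begin{algorithm}[ht]
\caption{$\mathsf{SampleAndClip}(\ma,\vc,\kappa,\eps,\delta)$}\label{alg:main}
\DontPrintSemicolon
$\vt\gets\zero$\;
\For{$T$ \textup{iterations}}{
  $\mn\gets2\ml+\md(\vt)$, where $\ml$ is a fresh sample from Proposition~\ref{prop:sample} at $\vt$\;
  $s\gets2^k/(20n)$, where $k\in[K]$ is independent and uniform\;
  $\vx\gets-(\id+s\mn)^{-1}\clip\big(s\,(\id+s\mn)^{-1}\nabla F(\vt)\big)$\;\label{line:step}
  \lIf{$F(\vt+\vx)\le F(\vt)$}{$\vt\gets\vt+\vx$}
}
\Return{$\mr(\vt)$}
\end{algorithm}

We need two observations about $F$. First, $\nabla^2f\preceq\id$ and $\nabla f(\vt^\star)=\zero$
give
\begin{equation}\label{eq:initial}
F(\zero)-f^\star\le\tfrac12\norm{\vt^\star}_2^2+\eta\le nr^2 .
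\end{equation}
If $F(\vt)\le F(\zero)$, the penalty at $\vt$ is therefore at most $nr^2$. Since
$\frac\eta n=\gamma r^2$, this means $\gamma\cosh\frac{t_i}r\le n$ for all $i$. Thus
\begin{equation}\label{eq:level}
F(\vt)\le F(\zero)\quad\Longrightarrow\quad
\gamma\id\preceq\md(\vt)\preceq n\id\ \text{ and }\ \norm{\vt}_\infty\le\frac\Lambda2 .
\end{equation}
This applies to $\vt^\circ$ and to every iterate of Algorithm~\ref{alg:main}.

Second, Lemma~\ref{lem:stable} also holds for $F$, because $\cosh(a+b)\le e^{|b|}\cosh a$ and
$r\ge1$. So if $\norm{\vx}_\infty\le1$ and $\theta\in[0,1]$, then $\nabla^2F(\vt+\theta\vx)$
lies between $e^{-2\theta}\nabla^2F(\vt)$ and $e^{2\theta}\nabla^2F(\vt)$. We have
$\int_0^1(1-\theta)e^{-2\theta}\,d\theta=\frac{1+e^{-2}}4\ge\frac14$ and
$\int_0^1(1-\theta)e^{2\theta}\,d\theta=\frac{e^2-3}4\le2$, so Taylor's formula yields
\begin{equation}\label{eq:taylor}
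\tfrac14\nabla^2F(\vt)[\vx]\le F(\vt+\vx)-F(\vt)-\ip{\nabla F(\vt)}{\vx}\le2\nabla^2F(\vt)[\vx]
\quad\text{if }\norm{\vx}_\infty\le1 .
\end{equation}

\begin{lemma}\label{lem:progress}
Suppose an iteration of Algorithm~\ref{alg:main} starts at a fixed $\vt$ with
$F(\vt)\le F(\zero)$, and ends at $\vt^+$. Then
$\E[\Delta(\vt^+)]\le\big(1-\frac1{128K\Lambda}\big)\Delta(\vt)$.
\end{lemma}

\begin{proof}
Let $\vg:=\nabla F(\vt)$, $\mh:=\nabla^2F(\vt)$, and $\vp:=(\vt^\circ-\vt)/\Lambda$. By
\eqref{eq:level}, $\norm{\vp}_\infty\le1$. By \eqref{eq:taylor} and convexity,
\begin{equation}\label{eq:comparator}
\ip{\vg}{\vp}+\tfrac14\mh[\vp]\le F(\vt+\vp)-F(\vt)\le-\frac{\Delta(\vt)}\Lambda .
\end{equation}

Item~3 of Proposition~\ref{prop:sample} gives $\mh\preceq\mn$ with probability $\ge\frac34$.
Item~2 gives $\E[\mn]\preceq4\mh$. As $\vp$ does not depend on the sample, Markov's inequality
gives $\mn[\vp]\le16\mh[\vp]$ with probability $\ge\frac34$. So both events hold with
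probability $\ge\frac12$. Fix a sample for which they do.

By Item~1 and \eqref{eq:level}, the row sums of $\mn$ are at least $\gamma$, and
$\normi{\mn}\le4d+n\le5n$. Hence Lemma~\ref{lem:box} applies with $\Gamma=5n$, and
Line~\ref{line:step} computes its vector $\vx_k$. Taking $\vw=\vp/64$ and averaging over $k$,
\begin{align*}
\E_k[F(\vt+\vx_k)]-F(\vt)
&\le\frac1K\sum_{k\in[K]}\big(\ip{\vg}{\vx_k}+2\mn[\vx_k]\big)
&&\text{by \eqref{eq:taylor} and }\mh\preceq\mn,\\
&\le\frac1{64K}\Big(\ip{\vg}{\vp}+\frac1{64}\mn[\vp]\Big)
&&\text{by Lemma~\ref{lem:box}},\\
&\le-\frac{\Delta(\vt)}{64K\Lambda}
&&\text{by }\mn[\vp]\le16\mh[\vp]\text{ and \eqref{eq:comparator}}.
\end{align*}
Since $F(\vt^+)=\min\{F(\vt),F(\vt+\vx_k)\}$, the other samples do not increase $F$. Averaging
over the sample gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Correctness.} Since $F\ge f^\star$, \eqref{eq:initial} gives $\Delta(\zero)\le nr^2$.
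By Lemma~\ref{lem:progress} and the choice of $T$, the last iterate $\vt$ satisfies
$\E[\Delta(\vt)]\le\gamma\delta\cdot nr^2=\delta\eta$. So $\Delta(\vt)\le\eta$ with probability
$\ge1-\delta$. In that case, using $\norm{\vt^\star}_\infty\le r$ and $\cosh1\le2$,
\[
f(\vt)\le F(\vt)\le F(\vt^\star)+\eta\le f^\star+3\eta=f^\star+\frac{\eps^2}{8n},
\]
and Lemma~\ref{lem:terminate} shows that $\mr(\vt)$ is a $(\vc,\eps)$-Forster transform.

\textit{Runtime.} Evaluating $F$, $\nabla F$, and $\mr$ takes $O(nd^{\omega-1})$ time, and
sampling $\ml$ takes $O(nm^{\omega-1})$ time. For Line~\ref{line:step}, note that $\id+s\mn$ is
positive definite and that its principal submatrix on $[n]\setminus J$ is diagonal. We
eliminate this diagonal block. Forming the Schur complement on $J$ takes one product of
dimensions at most $|J|\times n\times|J|$, and we invert the result by Fact~\ref{fact:chol}.
Since $|J|\le\min\{m,n\}$, this costs $O(nm^{\omega-1})$, after which each solve costs $O(nm)$.

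Let $\ell:=\log\frac{2nr}{\delta\eps}$. Then $T=O(r\ell^3)$ and
$m^{\omega-1}=O(d^{\omega-1}\ell^2)$, so the total time is $O(nd^{\omega-1}r\ell^5)$.
\end{proof}

\begin{remark}
The algorithm need not be told $\kappa$. We can run it with $r=1,2,4,\dots$ and stop once the
last iterate has $\norm{\nabla f(\vt)}_1\le\frac\eps2$. By Lemma~\ref{lem:terminate}, any output
is correct. The first $r\ge\log\kappa$ passes the test with probability $\ge1-\delta$, and the
time spent up to that point is a geometric sum within the bound of Theorem~\ref{thm:main}.
\end{remark}

\section{Sampling the Hessian}\label{sec:sample}

It remains to construct the random Laplacian. We use the notation \eqref{eq:notation} at the
given point $\vt$.

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Draw $j_1,\dots,j_m\in[n]$ independently with $\Pr[j_k=j]=\tau_j/d$, and let $J$ be the set of
indices drawn. Put
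\[
\vu_k:=\sqrt{\frac d{m\tau_{j_k}}}\;\vv_{j_k},\qquad\text{so that}\qquad
\norm{\vu_k}_2^2=\frac dm\quad\text{and}\quad\E[\vu_k\vu_k^\top]=\frac1m\id .
\]
For each $k\in[m]$ and $i\ne j_k$, add an edge $\{i,j_k\}$ of weight $\ip{\vv_i}{\vu_k}^2$,
summing the weights of parallel edges. The resulting Laplacian satisfies, for $\mx=\diag(\vx)$,
\begin{equation}\label{eq:stars}
\ml[\vx]=\sum_{k\in[m]}\sum_{i\in[n]}\ip{\vv_i}{\vu_k}^2(x_i-x_{j_k})^2
=\sum_{k\in[m]}\norm{\mx\mv\vu_k-x_{j_k}\mv\vu_k}_2^2 .
\end{equation}
All weights can be read from the product of $\mv$ with the $d\times m$ matrix
$(\vu_1,\dots,\vu_m)$, which takes $O(nm^{\omega-1})$ time. We store $\ml$ as its diagonal and
its columns indexed by $J$.

\textit{Item 1.} Every edge touches $J$, and the total weight is at most
$\sum_k\norm{\mv\vu_k}_2^2=\sum_k\norm{\vu_k}_2^2=d$.

\textit{Item 2.} If $j_k=j$, then $\ip{\vv_i}{\vu_k}^2=\frac d{m\tau_j}P_{ij}^2$. So by
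\eqref{eq:stars} and \eqref{eq:hessian},
\[
\E\big[\ml[\vx]\big]=m\sum_{j\in[n]}\frac{\tau_j}d\sum_{i\in[n]}
\frac d{m\tau_j}P_{ij}^2(x_i-x_j)^2=2\nabla^2f(\vt)[\vx].
\]

\textit{Item 3.} By Fact~\ref{fact:chernoff} with $b=\frac dm$, the matrix
$\mg:=\sum_k\vu_k\vu_k^\top$ satisfies $\mg\succeq\frac12\id$, except with probability
$de^{-m/(8d)}\le\frac14$. Suppose it does. The projection $\id-\mmp$ does not increase lengths,
and it annihilates each $\mv\vu_k$. Apply it to every term on the right side of
\eqref{eq:stars}. For all $\vx\in\R^n$, writing $\my:=(\id-\mmp)\mx\mv$, we obtain
\[
\ml[\vx]\ge\sum_{k\in[m]}\norm{\my\vu_k}_2^2=\Tr(\my\mg\my^\top)
\ge\tfrac12\normf{\my}^2=\tfrac12\nabla^2f(\vt)[\vx],
\]
where the last equality is \eqref{eq:hessian}.
\end{proof}

\begin{thebibliography}{CMTV17}

\bibitem[AKS20]{AKS20}
S.~Artstein-Avidan, H.~Kaplan, and M.~Sharir.
On radial isotropic position: theory and algorithms. arXiv preprint, 2020.

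\bibitem[ALOW17]{ALOW17}
Z.~Allen-Zhu, Y.~Li, R.~Oliveira, and A.~Wigderson.
Much faster algorithms for matrix scaling. In \emph{FOCS}, 2017. arXiv:1704.02315.

\bibitem[Bar98]{Bar98}
F.~Barthe. On a reverse form of the Brascamp--Lieb inequality.
\emph{Inventiones Mathematicae}, 134, 1998.

\bibitem[BH74]{BH74}
J.~R. Bunch and J.~E. Hopcroft.
Triangular factorization and inversion by fast matrix multiplication.
\emph{Mathematics of Computation}, 28, 1974.

\bibitem[CM06]{CM06}
R.~R. Coifman and M.~Maggioni. Diffusion wavelets.
\emph{Applied and Computational Harmonic Analysis}, 21, 2006.

\bibitem[CMTV17]{CMTV17}
M.~B. Cohen, A.~Madry, D.~Tsipras, and A.~Vladu.
Matrix scaling and balancing via box constrained Newton's method and interior point methods.
In \emph{FOCS}, 2017. arXiv:1704.02310.

\bibitem[CPW21]{CPW21}
L.~Chen, R.~Peng, and D.~Wang. 2-norm flow diffusion in near-linear time. In \emph{FOCS}, 2021.

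\bibitem[DR24]{DR24}
D.~Dadush and A.~Ramachandran. Strongly polynomial frame scaling to high precision.
In \emph{SODA}, 2024.

\bibitem[DTK23]{DTK23}
I.~Diakonikolas, C.~Tzamos, and D.~M. Kane.
A strongly polynomial algorithm for approximate Forster transforms and its application to
halfspace learning. In \emph{STOC}, 2023.

\bibitem[For02]{For02}
J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity.
\emph{Journal of Computer and System Sciences}, 65, 2002.

\bibitem[HM13]{HM13}
M.~Hardt and A.~Moitra. Algorithms and hardness for robust subspace recovery.
In \emph{COLT}, 2013.

\bibitem[JLT25]{JLT25}
A.~Jambulapati, J.~Li, and K.~Tian.
Radial isotropic position via an implicit Newton's method. arXiv:2504.05687, 2025.

\bibitem[PS14]{PS14}
R.~Peng and D.~A. Spielman. An efficient parallel solver for SDD linear systems.
In \emph{STOC}, 2014.

\bibitem[SS11]{SS11}
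D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances.
\emph{SIAM Journal on Computing}, 40, 2011.

\bibitem[Ste70]{Ste70}
E.~M. Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}.
Princeton University Press, 1970.

\bibitem[SW20]{SW20}
C.~Shen and H.-T. Wu.
Scalability and robustness of spectral embedding: landmark diffusion is all you need.
arXiv:2001.00801, 2020.

\bibitem[Tro12]{Tro12}
J.~A. Tropp. User-friendly tail bounds for sums of random matrices.
\emph{Foundations of Computational Mathematics}, 12, 2012.

\end{thebibliography}
\end{document}
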